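\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\I}{\mathsf{I}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Arg}{\mathrm{Arg}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\atom}{\mathrm{atom}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\lift}{{\uparrow}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

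\title{The conservativity of cumulative universes\\ over non-cumulative ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare Martin-L\"of type theory with W-types and a cumulative hierarchy of universes to the same theory without cumulativity. For the extensional theories we prove that cumulativity is conservative for two classes of statements: all statements whose only universe is the first one, and all statements that use universes, of any levels, only to quantify over types and families of types. The proofs of these statements may use the whole hierarchy in any way.

We then show that conservativity fails for a statement containing one equation in the second universe, and that without function extensionality it fails for a statement of the second class.
\end{abstract}

\tableofcontents

\section{Introduction}

Hierarchies of universes $U_0:U_1:U_2:\cdots$ are used in type theory in two forms. In the cumulative form, which is that of Rocq, a type in $U_i$ is also a type in $U_{i+1}$. In the non-cumulative form, which is that of Lean and the default in Agda, it only has a copy in $U_{i+1}$. The copy of $A\to B$ is isomorphic to the type of functions between the copies of $A$ and $B$, but the rules do not make the two equal. A function on a universe need not respect isomorphisms. Therefore a cumulative proof cannot in general be repaired by inserting copies, and one has to ask whether cumulativity yields new theorems.

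The equations which say that the inclusion of universes commutes with the type formers are discussed by Palmgren in \cite{Palmgren}. Assaf \cite{Assaf} argued that they are needed to recover the terms of a system with implicit cumulativity. His work and the recent papers \cite{CoquandSterbac,SterbacSterling} concern the presentations of a cumulative hierarchy, and do not remove cumulativity. Models of cumulative hierarchies have been obtained from set theory \cite{Aczel99}, from induction-recursion in the metatheory \cite{Kovacs}, and from realignment, established by classical reasoning \cite{GSS}. The elimination of equality reflection in \cite{WST} starts from a non-cumulative theory. As far as we know, the question of conservativity has remained open.

We answer it for extensional type theory with dependent products and sums, finite sums, natural numbers and W-types. There are two positive results.
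\begin{enumerate}
\item Cumulativity is conservative for \emph{schematic} statements (Theorem \ref{th:schematic}). These may contain any alternation of quantifiers over elements, types and families of types, at any levels.
\item Cumulativity is conservative for every statement whose only universe is $U_0$ (Theorem \ref{th:first}). Such a statement may speak of equality of types and of arbitrary functions on $U_0$.
\end{enumerate}
Two negative results mark the limits. One equation in $U_1$ is enough to break conservativity, even in the presence of excluded middle (Theorem \ref{th:equation}). In intensional type theory conservativity fails already for a schematic statement (Theorem \ref{th:intensional}).

The positive results are proved by building a model of the cumulative theory out of the syntax of the non-cumulative one. We use Voevodsky's description of a type former by one isomorphism of families over the object of its arguments \cite{Voevodsky}. It reduces the task to the construction of one family with a chain of closed subfamilies, which we call a tower. For the first result the tower consists of freely generated codes. This does not work for the second result, since the bottom of the tower must then be $U_0$ itself, whose type formers may satisfy unknown equations. Moreover, one cannot decide whether the arguments of a type former lie in $U_0$. Construction \ref{con:marked} handles this with a variant of Aczel's iterative sets in which a set forgets its members as soon as it carries a mark.

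We do not treat an impredicative sort of propositions or the univalence axiom. We also do not decide whether Theorem \ref{th:first} holds for the intensional theories.

Sections \ref{sec:towers}--\ref{sec:first} add no axioms to the type theory. The countermodels of Section \ref{sec:fail} are built in ZFC with a sequence of inaccessible cardinals. When the details of a construction are needed later, we state its goal as a Problem and give the solution as a numbered Construction.

\section{The four theories}
\label{sec:theories}

We present type theories as generalized algebraic theories, in the manner of categories with families. The syntax of a theory is its initial model.

\begin{definition}
The \emph{non-cumulative intensional theory} $\I^-$ has, for each level $i\ge 0$, types $\Ty_i(\Gamma)$ with their terms, substitution and context extension. It has the following type formers.
\begin{enumerate}
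\item $\Pi$, $\Sigma$, $\W$ and $+$. For arguments of levels $i$ and $j$ the result has level $\max(i,j)$.
\item Identity types. The type $x=_Ay$ has the level of $A$.
\item Types $0$ and $\NN$ of level $0$, and a unit type $1_i$ of each level $i$.
\item Types $U_i$ of level $i+1$, with bijections $\Tm(\Gamma,U_i)\cong\Ty_i(\Gamma)$ natural in $\Gamma$. We leave these bijections implicit.
\end{enumerate}
The formers $\Pi$, $\Sigma$ and $1_i$ satisfy the $\beta$- and $\eta$-rules. The inductive types have their usual dependent eliminators, into types of every level, with judgmental computation rules.
\end{definition}

A type $A$ of level $j\le i$ has the copy $A\times 1_i$ of level $i$. Such a treatment of levels is used, for example, in \cite{BCDE}.

\begin{definition}
The \emph{cumulative intensional theory} $\I^+$ extends $\I^-$ by operations $\lift:\Ty_i(\Gamma)\to\Ty_{i+1}(\Gamma)$, natural in $\Gamma$, such that $\Tm(\Gamma,\lift A)=\Tm(\Gamma,A)$ and $\Gamma.\lift A=\Gamma.A$. Lifting an argument of a type former gives the original type, lifted if the level of the result has increased. Lifting a type argument of a term former gives the original term.
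\end{definition}

For example, $\Pi(\lift A,\lift B)=\lift\Pi(A,B)$. For the relation of presentations with explicit lifts to the implicit ones see \cite{Assaf,CoquandSterbac}. In the cumulative models built below $\lift$ is an inclusion, so one may also require it to be injective.

The \emph{extensional theories} $\E^-$ and $\E^+$ are obtained from $\I^-$ and $\I^+$ by adding equality reflection and uniqueness of identity proofs. They prove function extensionality. We write $\E^\pm_N$ for the part with levels at most $N$; its universes are $U_0,\dots,U_{N-1}$.

A \emph{statement} is a closed type of a non-cumulative theory, and a theory \emph{proves} it if it has a closed term there. Derivations are finite, so a statement proved by $\E^+$ is proved by some $\E^+_N$.

Call a category \emph{suitable} if it is locally cartesian closed and has a terminal object, disjoint finite sums, a natural numbers object and W-types. We reason in such a category by means of its internal language, which is extensional type theory without universes \cite{Hofmann,MP}. Throughout, $\cC$ denotes the category of contexts of the syntax of $\E^-$. Every object of $\cC$ is isomorphic to a closed type, and $\cC$ is suitable.

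\section{From towers to models -- the construction}
\label{sec:towers}

Let $\cE$ be a suitable category and let $(Ta)_{a:V}$ be a family in it. We let $F$ range over the five formers $\Pi,\Sigma,\W,+,\Id$. The object of \emph{arguments} of $F$ is
$$
\Arg_\Pi=\Arg_\Sigma=\Arg_\W=\sum_{a:V}(Ta\to V),\qquad
\Arg_+=V\times V,\qquad
\Arg_\Id=\sum_{a:V}Ta\times Ta.
$$
For $d:\Arg_F$ let $F[d]$ be the result of applying $F$ to the decoded arguments. For example, $\Pi[a,b]=\prod_{x:Ta}T(bx)$ and $\Id[a,x,y]=(x=y)$. The \emph{codes of} $d$ are the elements of $V$ that occur in it. For $d=(a,b):\Arg_\Pi$ these are $a$ and all the $bx$.

\begin{definition}
A \emph{tower} of height $N\ge1$ in $\cE$ is a family $(Ta)_{a:V}$ with subobjects $V_0\subseteq\dots\subseteq V_N=V$ and the following data.
\begin{enumerate}
\item For each $F$, a morphism $\hat F:\Arg_F\to V$ and an isomorphism of families $F[d]\cong T(\hat Fd)$. If all codes of $d$ lie in $V_i$, then $\hat Fd$ must lie in $V_i$.
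\item Global elements $\hat0,\hat1,\hat\NN$ of $V_0$, with isomorphisms of their fibres with $0,1,\NN$.
\item For $i<N$, a global element $u_i$ of $V_{i+1}$ and an isomorphism $Tu_i\cong V_i$.
\end{enumerate}
\end{definition}

\begin{problem}
Given a tower of height $N$, to construct a model $M$ of $\E^+_N$.
\end{problem}

\begin{construction}
\label{con:model}
For $\Pi$ and a single level this is the construction of \cite[Section 2]{Voevodsky}; see also \cite{Awodey}.

The contexts are the objects of $\cE$. A type of level $i$ over $\Gamma$ is a morphism $A:\Gamma\to V$ that factors through $V_i$. A term of $A$ is a lifting of $A$ to $\tilde V=\sum_{a:V}Ta$. The context $\Gamma.A$ is a chosen pullback of $\tilde V\to V$ along $A$. Substitution is precomposition.

The arguments of $F$ in a context $\Gamma$ correspond, naturally in $\Gamma$, to morphisms $\Gamma\to\Arg_F$. We interpret $F$ by composition with $\hat F$. The result has the required level by condition 1. The types $0$, $1_i$, $\NN$ and $U_i$ are the constant morphisms $\hat0$, $\hat1$, $\hat\NN$ and $u_i$. The isomorphism $Tu_i\cong V_i$ gives $\Tm(\Gamma,U_i)\cong\Ty_i(\Gamma)$.

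Each term former likewise has an object of arguments, built from $V$ and $T$ in the internal language. Take the corresponding term former of the internal language and conjugate it by the isomorphisms of the tower. This gives one morphism from the object of arguments to $\tilde V$, and we interpret the term former by composition with it.

All operations commute with substitution, because they are given by postcomposition. The $\beta$- and $\eta$-rules hold because they hold in the internal language. Reflection and uniqueness of identity proofs hold because $T(\hat\Id(a,x,y))\cong(x=y)$. Finally, let $\lift$ be the inclusion $\Ty_i(\Gamma)\subseteq\Ty_{i+1}(\Gamma)$. No operation depends on the levels of its arguments, so the equations for $\lift$ hold.
\end{construction}

We write $\varphi^M$ for the interpretation of a type $\varphi$ in $M$. To compare it with $\varphi$ we use the familiar model of isomorphisms; compare \cite{Bidlingmaier}.

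Let $\Delta:\cC\to\cE$ be a functor that preserves the structure of a suitable category up to the canonical isomorphisms. Define $P$ as follows. A context is a triple consisting of $\Gamma\in\cC$, $\Gamma'\in\cE$ and an isomorphism $\Delta\Gamma\cong\Gamma'$. A type of level $i\le N$ over it is a triple $(A,A',e)$, where $A$ is a syntactic type of level $i$ over $\Gamma$, $A'$ is a type of level $i$ of $M$ over $\Gamma'$, and $e:\Delta A\cong TA'$ is an isomorphism of families over the given one. A term is a pair of terms that correspond under $e$. Substitutions are pairs that commute with the isomorphisms, and context extension is componentwise.

\begin{lemma}
\label{lem:compare}
$P$ is a model of the universe-free part of $\E^-_N$. Its projections to the syntax of $\E^-$ and to $M$ are morphisms of models.
\end{lemma}

\begin{proof}
Let $d$ and $d'$ be the two components of an argument of $F$ in $P$. The isomorphisms that come with them induce an isomorphism $\Delta(F(d))\cong F[d']$, since $\Delta$ preserves $F$. We compose it with $F[d']\cong T(\hat Fd')$. The types $0,1_i,\NN$ are treated in the same way. These isomorphisms are defined fibrewise, so they commute with substitution.

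By construction they commute with the constructors of each type, and with application and the projections. In a suitable category a section defined by the eliminator of an inductive type is determined by its computation rule. Hence the eliminators correspond as well. Equations between terms hold componentwise.
\end{proof}

\section{Schematic statements -- the tower of codes}
\label{sec:schematic}

\begin{definition}
A \emph{signature} is a finite list of declarations added to the universe-free part of $\E^-$. Each declaration is either a constant $x:A$, or a symbol $X$ for a family of types of some level $i$ indexed by $A$. Here $A$ is a closed type over the preceding declarations. The closed types of the theory so extended are called \emph{plain}.

Reading constants as variables, and family symbols as variables $X:A\to U_i$, turns a signature into a context of $\E^-$ and plain types into types in this context. The \emph{schematic} types over a signature are generated as follows.
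\begin{enumerate}
\item Plain types are schematic.
\item If $\varphi$ and $\psi$ are schematic, so are $\varphi\times\psi$, $\varphi+\psi$ and $\varphi\to\psi$.
\item If $\varphi$ is schematic over the signature extended by one declaration, then the dependent product and the dependent sum of $\varphi$ over the declared variable are schematic.
\end{enumerate}
A \emph{schematic statement} is a schematic type over the empty signature.
\end{definition}

A family indexed by $1_0$ is written as a variable $X:U_i$. Thus a schematic statement may quantify over the groups, the categories or the families of modules in any universe. It does not form identity types of universes or families indexed by universes.

\begin{problem}
\label{prob:codes}
To construct, for each $N$, a tower in $\cC$ together with maps $s_i:V_i\to U_i$ and $c_i:U_i\to V_i$ and isomorphisms of families $Ta\cong s_ia$ and $T(c_iA)\cong A$, for all $i\le N$.
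\end{problem}

\begin{construction}
\label{con:codes}
We work in $\E^-$.

\emph{Step 1.} For each $i$ we construct $Q_i:U_{i+1}$ and $T_i:Q_i\to U_i$ such that $Q_i$ is generated by the following constructors:
$$
\begin{array}{lll}
\atom(j,A) & j\le i,\ A:U_j & T_i(\atom(j,A))=A\times1_i,\\[1mm]
\hat Fd & d\text{ an argument of }F\text{ for }(Q_i,T_i)\quad & T_i(\hat Fd)=F[d].
\end{array}
$$
This is an instance of small induction-recursion \cite{SmallIR}. We give the reduction to W-types in order to check the levels.

Consider trees with the following labels. Each label has an output in $U_i$ and a type of children, and it prescribes an output for each child.
$$
\begin{array}{l|l|l|l}
\text{label}&\text{output}&\text{children}&\text{prescribed outputs}\\ \hline
(j,A),\ A:U_j & A\times1_i & 0 & \\
(F,A,B),\ F\in\{\Pi,\Sigma,\W\} & F(A,B) & 1+A & A,\ (Bx)_{x:A}\\
(+,A,A') & A+A' & 1+1 & A,\ A'\\
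(\Id,A,x,y) & x=_Ay & 1 & A
\end{array}
$$
In the last three rows $A,A':U_i$, $B:A\to U_i$ and $x,y:A$. The types of children are replaced by their copies in $U_i$. The labels form a type in $U_{i+1}$, and so does the W-type of these trees.

Call a tree \emph{correct} if each immediate subtree is correct and has the prescribed output at its root. This is a family of propositions in $U_{i+1}$, defined by recursion. Let $Q_i$ be the type of correct trees, and let $T_i$ be the output at the root. By extensionality, the entries $A$, $A'$, $B$ of the last three kinds of label are determined by the subtrees of a correct tree. Hence $Q_i$ is the disjoint sum of the domains of the constructors listed above. Induction on $Q_i$ follows from induction on the W-type.

\emph{Step 2.} By recursion on $a:Q_i$ we define $ha:Q_{i+1}$ together with an isomorphism $e_a:T_ia\cong T_{i+1}(ha)$:
\begin{align*}
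h(\atom(j,A))&=\atom(j,A),\\
h(\hat F(a,b))&=\hat F(ha,\ h\circ b\circ e_a^{-1})\qquad(F=\Pi,\Sigma,\W),\\
h(\hat+(a,a'))&=\hat+(ha,ha'),\\
h(\hat\Id(a,x,y))&=\hat\Id(ha,e_ax,e_ay).
\end{align*}
For an atom the isomorphism is $A\times1_i\cong A\times1_{i+1}$. In the other cases it is induced by the isomorphisms already defined.

The map $h$ is injective. We prove by induction on $c$ that $hc=hc'$ implies $c=c'$. The two codes have the same outer constructor. Suppose that $c=\hat F(a,b)$ and $c'=\hat F(a',b')$ with $F=\Pi,\Sigma,\W$. Then $ha=ha'$, so $a=a'$ and $e_a=e_{a'}$. It follows that $h(bx)=h(b'x)$ for all $x$, and so $b=b'$. For $\Id$ one uses the injectivity of $e_a$. The remaining cases are immediate.

\emph{Step 3.} Put $(V,T)=(Q_N,T_N)$. Let $V_i$ be the subobject given by the composite injection $k:Q_i\to Q_N$. The map $k$, with the composite isomorphisms $e_a:T_ia\cong T(ka)$, satisfies the same four equations as $h$.

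These equations show that $V_i$ is closed under the formers. For example, an argument of $\Pi$ with codes in $V_i$ has the form $(ka,k\circ b)$ with $b:T(ka)\to Q_i$, and
$$\hat\Pi(ka,k\circ b)=k(\hat\Pi(a,b\circ e_a)).$$
The isomorphisms $F[d]\cong T(\hat Fd)$ are identities. Let $\hat0,\hat1,\hat\NN$ be the atoms of $0,1_0,\NN$, and let $u_i=\atom(i+1,Q_i)$. Then $u_i\in V_{i+1}$ and $Tu_i\cong Q_i\cong V_i$. Finally put $s_i(ka)=T_ia$ and $c_iA=\atom(i,A)$.
\end{construction}

\begin{theorem}
\label{th:schematic}
A schematic statement is provable in $\E^+$ if and only if it is provable in $\E^-$.
\end{theorem}

\begin{proof}
One direction is clear. For the other, choose $N$ so that the statement belongs to $\E^-_N$ and is proved by $\E^+_N$. Let $M$ be the model obtained from Constructions \ref{con:codes} and \ref{con:model}, and let $P$ be the model of Lemma \ref{lem:compare} with $\Delta$ the identity of $\cC$.

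Let $\Theta$ be a signature and $R$ an object of $\cC$. A \emph{matching pair} over $R$ is an interpretation of the declarations of $\Theta$ in the slice of $P$ over $(R,R,\mathrm{id})$. Its projections are an interpretation $\rho$ in the syntax and an interpretation $\rho'$ in $M$. We claim that for every schematic $\varphi$ over $\Theta$ and every matching pair there are maps over $R$ in both directions between
$$\varphi[\rho]\qquad\text{and}\qquad T(\varphi^M[\rho']).$$
We use induction on $\varphi$.

If $\varphi$ is plain, initiality interprets it as a type of $P$. The two components of this type are $\varphi[\rho]$ and $\varphi^M[\rho']$, and its third component is an isomorphism as required. The cases of $\times$, $+$ and $\to$ follow from the isomorphisms of the tower.

Consider a quantifier over $x:A$, and let $(A[\rho],A',e)$ be the interpretation of $A$ in $P$. Over the extension of $R$ by $x:A[\rho]$, the elements $x$ and $ex$ extend the matching pair. The induction hypothesis and the invertibility of $e$ give the claim for both quantifiers.

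Consider a quantifier over $X:A\to U_i$, with body $\psi$. Up to isomorphism, its two ranges are $A[\rho]\to U_i$ and $TA'\to V_i$. Let $R'$ be the extension of $R$ by
$$
X:A[\rho]\to U_i,\qquad X':TA'\to V_i,\qquad f:\prod_{x:A[\rho]}\big(Xx\cong T(X'(ex))\big).
$$
The triple $(X,X',f)$ extends the matching pair over $R'$. By induction, $\psi[\rho,X]$ and $T(\psi^M[\rho',X'])$ imply each other over $R'$. Every $X$ extends to such a triple, with $X'=c_i\circ X\circ e^{-1}$. Every $X'$ extends to such a triple, with $X=s_i\circ X'\circ e$. Substituting these two extensions into the implications gives maps in both directions between the two products, and also between the two sums. This proves the claim.

Now take $\Theta$ empty and $R$ terminal. A proof of $\varphi$ in $\E^+_N$ gives a global element of $T(\varphi^M)$ in $\cC$, and the claim turns it into a closed term of $\varphi$ in $\E^-$.
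\end{proof}

\begin{remark}
Schematic statements are closed under implication. The theorem therefore remains true when the same schematic axioms are added to both theories. Excluded middle, in the form $\prod_{X:U_i}(X+(X\to0))$ for all $i$, is an example.
\end{remark}

\section{The first universe -- the tower of marked sets}
\label{sec:first}

In the model of the previous section the first universe is $Q_0$, on which the type formers are injective. That model cannot reflect arbitrary statements about $U_0$. We now build a tower whose bottom is $U_0$ with its own type formers. We do so in a larger category that has quotients.

Let $\cS$ be the category of setoids in $\E^-$. An object is a closed type with a type-valued equivalence relation. A morphism is a function that respects the relations, taken up to pointwise relatedness. This is the exact completion of $\cC$ as a category with finite limits. Let $\Delta:\cC\to\cS$ equip a type with its identity type. We use the following known facts \cite{CR,MP,vdB}.
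\begin{enumerate}
\item $\cS$ is a suitable category and a pretopos. In particular it has effective quotients, intuitionistic first-order logic and unique choice.
\item $\Delta$ is full and faithful and preserves the structure of a suitable category.
\item The objects $\Delta A$ are projective, and every object is a quotient of one of them.
\end{enumerate}
Until the end of Construction \ref{con:marked} we reason in the internal logic of $\cS$ and omit $\Delta$. The words ``exists'' and ``inhabited'' refer to the existential quantifier of this logic. By fact 2, the constructions of $\E^-$ apply internally to types $K:U_i$ and to families of them.

We also have the following principle.
\begin{quote}
\emph{Choice.} If $K:U_i$ and $(Z_k)_{k:K}$ is a family of inhabited objects, then $\prod_kZ_k$ is inhabited.
\end{quote}
Indeed, by fact 3 it suffices to check this over a base of the form $\Delta\Gamma$. The total object of $K$ is then $\Delta(\Gamma.K)$. It is projective, so the epimorphism from the total object of $Z$ onto it splits.

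\begin{definition}
An object $X$ is \emph{$i$-small} if there exist $K:U_i$, $R:K\to K\to U_i$ and a surjection $s:K\to X$ such that $sk=sk'$ if and only if $Rkk'$ is inhabited. We call $(K,R,s)$ a presentation. A proposition is $i$-small if the corresponding subobject of $1$ is.
\end{definition}

The next lemma records the levels in the usual constructions on setoids \cite{MP}.

\begin{lemma}
\label{lem:small}
Types in $U_i$ are $i$-small, and $i$-small objects are $(i+1)$-small. The $i$-small objects are closed under the five formers and under quotients by equivalence relations with $i$-small values. In particular, $i$-small propositions are closed under the connectives and under quantification over $i$-small objects.
\end{lemma}

\begin{proof}
A type is presented by its identity type, and a presentation is moved up by taking copies. A binary sum is presented by the sum of the presentations. If $(K,R,s)$ presents $X$, then $Rkk'$ covers the proposition $sk=sk'$. For a quotient of $X$, choose for each $k,k'$ a type in $U_i$ that covers the proposition that $sk$ and $sk'$ are related.

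Let $(Y_x)_{x:X}$ be a family of $i$-small objects. Choose presentations $(J_k,R_k,s_k)$ of the $Y_{sk}$. For $r:Rkk'$ and $j:J_k$ choose $r_*j:J_{k'}$ with the same image as $j$. The type
$$(k,j)\sim(k',j')\ :=\ \sum_{r:Rkk'}R_{k'}(r_*j,j')$$
is inhabited exactly when the two pairs have the same image in $\sum_xY_x$. This presents the dependent sum. The dependent product is presented by
$$\sum_{f:\prod_kJ_k}\ \prod_{k,k'}\big(Rkk'\to(k,fk)\sim(k',fk')\big)$$
with the relation $\prod_kR_k(fk,f'k)$. Surjectivity and the description of equality follow from Choice.

On $\W(K,J)$ define a partial equivalence relation with values in $U_i$ by recursion:
$$\sup(k,f)\equiv\sup(k',f')\ :=\ Rkk'\times\prod_{j,j'}\big((k,j)\sim(k',j')\to fj\equiv f'j'\big).$$
Let $Z$ be the quotient of its domain. Choosing representatives defines an injection $\sum_x(Y_x\to Z)\to Z$. The induced map $\W(X,Y)\to Z$ is injective by induction on $\W(X,Y)$, and it is then surjective by induction on $\W(K,J)$. Hence $\W(X,Y)$ is $i$-small.
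\end{proof}

For an object $Z$ let $\cP_iZ$ be the quotient of $\sum_{K:U_i}(K\to Z)$ by the relation of having the same image. We regard its elements as subsets of $Z$. It contains the image of every map from an $i$-small object to $Z$. We have $\cP_iZ\subseteq\cP_jZ'$ when $i\le j$ and $Z\subseteq Z'$. By Lemma \ref{lem:small}, if $Z$ is $(i+1)$-small then so is $\cP_iZ$.

The \emph{marks} are the elements of the type
$$\At=U_0+\sum_{A:U_0}A,$$
which lies in $U_1$.

\begin{lemma}
\label{lem:node}
For each $N\ge1$ there are objects $D_1\subseteq\dots\subseteq D_N=D$ and a map
$$\node:\cP_N\At\times\cP_ND\to D$$
with the following properties.
\begin{enumerate}
\item $\node(m,S)=\node(m',S')$ if and only if $m=m'$ and, in addition, $m$ is inhabited or $S=S'$.
\item $\node$ maps $\cP_i\At\times\cP_iD_i$ into $D_i$.
\item $D_i$ is $(i+1)$-small, and every element of $\cP_iD_i$ is an $i$-small object.
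\end{enumerate}
\end{lemma}

\begin{proof}
We modify the construction of \cite{Aczel78}. For $1\le i\le N$ let $G_i:U_{i+1}$ be the W-type whose elements are the tuples $(J,\mu,K,f)$ with $J,K:U_i$, $\mu:J\to\At$ and $f:K\to G_i$. For a relation $r$ and families $g,g'$ put
$$\mathrm{Same}_r(g,g')=\Big(\prod_k\sum_{k'}r(gk,g'k')\Big)\times\Big(\prod_{k'}\sum_kr(gk,g'k')\Big).$$
Define a relation on $G_i$ by recursion on the first argument:
$$(J,\mu,K,f)\approx(J',\mu',K',f')\ :=\ \mathrm{Same}_=(\mu,\mu')\times\big(J+\mathrm{Same}_\approx(f,f')\big).$$
Its values lie in $U_i$, because $i\ge1$.

It is an equivalence relation, by induction on the first tree. For symmetry, note that the first factor gives maps between $J$ and $J'$ in both directions. For transitivity, suppose that $t\approx t'\approx t''$. If either step uses the left summand, these maps give an element of the type $J$ of $t$. Otherwise the induction hypothesis applies to the children.

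Replacing $J$ and $K$ by their copies throughout a tree gives a map $G_i\to G_{i+1}$. By induction it preserves and reflects $\approx$. Put $D_i=G_i/{\approx}$. Then $D_i\subseteq D_{i+1}$, and $D_i$ is $(i+1)$-small. By Choice, a map $K\to D_i$ with $K:U_i$ lifts to $G_i$, and $\approx$ then gives a presentation of its image. This proves 3.

Given $(m,S)\in\cP_i\At\times\cP_iD_i$, there exist $\mu:J\to\At$ with image $m$ and $f:K\to G_i$ with image $S$ in $D_i$. By Choice, two trees $(J,\mu,K,f)$ obtained in this way are related exactly under the condition in 1. So the class of the tree depends only on $(m,S)$, and unique choice defines $\node(m,S)$. The definition is compatible with the maps $G_i\to G_{i+1}$, which proves 2.
\end{proof}

Put $\set(S)=\node(\emptyset,S)$. This map is injective, so Kuratowski's definition gives an injective pairing $\langle x,y\rangle$ that preserves each $D_i$. The elements $\mathbf0=\set(\emptyset)$ and $\mathbf1=\set\{\mathbf0\}$ are distinct. For a mark $\alpha$ put $\overline\alpha=\node(\{\alpha\},\emptyset)\in D_1$. The map $\alpha\mapsto\overline\alpha$ is injective, and
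\begin{equation}
\label{eq:forget}
\node(\{\alpha\},S)=\overline\alpha\qquad\text{for every }S.
\end{equation}

\begin{problem}
\label{prob:marked}
To construct, for each $N$, a tower in $\cS$, an isomorphism $\iota:U_0\cong V_0$ and isomorphisms $\tau_A:A\cong T(\iota A)$ that respect the type formers in the following sense. Let $d_0$ be an argument of $F$ in $U_0$, and let $d$ be the argument corresponding to it under $\iota$ and $\tau$. Let $\theta_d:F[d]\cong F(d_0)$ be induced by the inverses of the $\tau_A$. Then $\hat Fd=\iota(F(d_0))$, and the isomorphism $F[d]\cong T(\hat Fd)$ is $\tau_{F(d_0)}\circ\theta_d$. The data for $0,1,\NN$ are to be given by $\iota$ and $\tau$.
\end{problem}

\begin{construction}
\label{con:marked}
\emph{The codes.} For $A:U_0$ put $\tau_Ax=\overline{(A,x)}$ and $X_A=\{\tau_Ax\mid x:A\}$. The map $\tau_A$ is injective, by uniqueness of identity proofs. Let
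$$V=\{(n,X)\in\cP_NU_0\times\cP_ND\ \mid\ \text{for all }A\in n,\ n=\{A\}\text{ and }X=X_A\},$$
and let $T(n,X)$ be $X$, regarded as an object. For $i\ge1$ let $V_i$ consist of the codes in $\cP_iU_0\times\cP_iD_i$. Let $V_0$ consist of the codes for which $n$ is inhabited. Then $\iota A=(\{A\},X_A)$ is a bijection $U_0\to V_0$, and $V_0\subseteq V_1$. If $a\in V_i$ and $i\ge1$, then the object $Ta$ and the proposition $a\in V_0$ are $i$-small.

\emph{The formers.} Let $d$ be an argument of $F$ whose codes lie in $V_i$, where $i\ge1$. The definitions that follow do not depend on $i$, and $i=N$ covers all arguments. By Lemma \ref{lem:small}, $F[d]$ is $i$-small. Define $\enc:F[d]\to D_i$ as in set theory:
$$
\begin{array}{ll}
\Sigma: & \enc(x,y)=\langle x,y\rangle,\\
\Pi: & \enc(f)=\set\{\langle x,fx\rangle\mid x\in Ta\},\\
+: & \enc(\mathrm{inl}\,x)=\langle\mathbf0,x\rangle,\quad\enc(\mathrm{inr}\,y)=\langle\mathbf1,y\rangle,\\
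\Id: & \enc(p)=\mathbf0,\\
\W: & \enc(\sup(x,f))=\langle x,\set\{\langle y,\enc(fy)\rangle\mid y\in T(bx)\}\rangle.
\end{array}
$$
Here $d=(a,b)$ in the cases of $\Pi$ and $\W$. The values lie in $D_i$ by Lemma \ref{lem:node}(2). The map $\enc$ is injective; for $\W$ this follows by induction.

Call $d$ \emph{basic} if all its codes lie in $V_0$. This is an $i$-small proposition, which need not be decidable. If $d$ is basic, then by unique choice it corresponds to a unique argument $d_0$ in $U_0$, and we have $\theta_d:F[d]\cong F(d_0)$. For $z\in F[d]$ put
\begin{align*}
n_d&=\{F(d_0)\mid d\text{ is basic}\}\in\cP_iU_0,\\
m_z&=\{(F(d_0),\theta_dz)\mid d\text{ is basic}\}\in\cP_i\At,\\
g_d(z)&=\node(m_z,\{\enc(z)\})\in D_i,
\end{align*}
and define
$$\hat Fd=(n_d,\ \text{the image of }g_d).$$

The map $g_d$ is injective. Suppose that $g_d(z)=g_d(z')$. By Lemma \ref{lem:node}(1), $m_z=m_{z'}$, and $d$ is basic or $\enc(z)=\enc(z')$. In the first case $m_z=m_{z'}$ gives $\theta_dz=\theta_dz'$. In both cases $z=z'$.

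If $d$ is basic, then \eqref{eq:forget} gives
$$g_d(z)=\tau_{F(d_0)}(\theta_dz),\qquad\text{and hence}\qquad\hat Fd=\iota(F(d_0)).$$
An element of $n_d$ exists only when $d$ is basic. So $\hat Fd$ satisfies the condition that defines $V$ for every $d$, and it lies in $V_i$. We take $g_d$ as the isomorphism $F[d]\cong T(\hat Fd)$. The last display also shows that $V_0$ is closed under $\hat F$ and that the compatibility required in Problem \ref{prob:marked} holds. Put $\hat0=\iota0$, $\hat1=\iota1_0$ and $\hat\NN=\iota\NN$.

\emph{The universes.} The object $V_0\cong U_0$ is $1$-small. For $i\ge1$, the object $V_i$ is cut out of $\cP_iU_0\times\cP_iD_i$ by an $(i+1)$-small condition, so it is $(i+1)$-small by Lemmas \ref{lem:small} and \ref{lem:node}(3). For $i<N$ the map
$$V_i\to D_{i+1},\qquad(n,X)\mapsto\langle\set\{\overline A\mid A\in n\},\set(X)\rangle$$
is injective. Its image $Y_i$ therefore lies in $\cP_{i+1}D_{i+1}$ and is isomorphic to $V_i$. Put $u_i=(\emptyset,Y_i)$.
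\end{construction}

Recall that $\E^-_1$ has the types of levels $0$ and $1$, with all their formers, and that its only universe is $U_0$.

\begin{theorem}
\label{th:first}
A statement of $\E^-_1$ is provable in $\E^+$ if and only if it is provable in $\E^-$.
\end{theorem}

\begin{proof}
Suppose that $\E^+_N$ proves $\varphi$. Let $M$ be the model obtained from Constructions \ref{con:marked} and \ref{con:model}, and let $P$ be the model of Lemma \ref{lem:compare} for $\Delta:\cC\to\cS$.

Let $P_1$ have the same contexts and the same types of level $1$ as $P$, and let its types of level $0$ be only those of the form $(A,\iota A,\tau_A)$. By the compatibility in Problem \ref{prob:marked}, these are closed under the type formers. Interpret the universe by $(U_0,u_0,e)$, where $e$ is the composite $\Delta U_0\cong V_0\cong Tu_0$. A term of this type is determined by its first component, which is an arbitrary term $A$ of $U_0$, and its second component decodes to $\iota A$. So its terms correspond naturally to the types of level $0$ of $P_1$, compatibly with both projections.

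Thus $P_1$ is a model of $\E^-_1$, and its projections are morphisms of models. By initiality, the interpretation of $\varphi$ in $P_1$ has components $\varphi$ and $\varphi^M$. It therefore provides an isomorphism $\Delta\varphi\cong T(\varphi^M)$. The proof in $\E^+_N$ gives a global element of the right-hand side. Since $\Delta$ is full, $\varphi$ has a closed term in $\E^-$. The converse is clear.
\end{proof}

\section{The limits of conservativity -- two countermodels}
\label{sec:fail}

Fix Grothendieck universes $\mathcal U_0\in\mathcal U_1\in\cdots$, the first of which contains $\omega$.

\begin{theorem}
\label{th:equation}
The statements
$$\sum_{A:U_1}\big((A\to1_1)=_{U_1}(1_0\to1_1)\big)$$
and
$$\sum_{L:U_0\to U_1}\ \prod_{A,B:U_0}\big(L(A\to B)=_{U_1}(LA\to LB)\big)$$
are provable in $\I^+$. Neither is provable in $\E^-$ with excluded middle at all levels.
\end{theorem}

\begin{proof}
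In $\I^+$ take $A=\lift1_0$ and $L=\lift$. The equations hold by reflexivity.

We modify the model of $\E^-$ in sets at two levels. A type of level $0$ is a family of cardinals in $\mathcal U_0$. A type former at this level returns the cardinality of the usual set. The term formers are conjugated by bijections, chosen once and for all, between the sets in $\mathcal U_0$ and their cardinalities.

A type of level $1$ is a family of pairs consisting of a set in $\mathcal U_1$ and a natural number, its \emph{tag}. Terms and context extension ignore the tags. A dependent product of level $1$ has tag $t+1$ if its domain has level $1$ and tag $t$. All other applications of type formers at level $1$, including $U_0$, have tag $0$.

Types of level $i\ge2$ are families of sets in $\mathcal U_i$. Each $U_i$ is the set of possible values of a type of level $i$. All operations are pointwise, and no rule of $\E^-$ constrains the tags. So this is a model of $\E^-$, and it satisfies excluded middle.

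In the first statement the left-hand side of the equation has a positive tag and the right-hand side has tag $0$. For the second, note that $(1_0\to1_0)=1_0$ in this model. It would follow that $L1_0=(L1_0\to L1_0)$, but the tags of these two types differ by one.
\end{proof}

\begin{remark}
The same proof applies if an equation $S=_{U_1}S'$ is replaced by $\prod_{Q:U_1\to U_0}(QS\to QS')$. Hence neither identity types of universes nor families indexed by universes can be admitted without restriction in Theorem \ref{th:schematic}. Both statements of Theorem \ref{th:equation} belong to $\E^-_2$, so Theorem \ref{th:first} does not extend to that fragment.
\end{remark}

Let $X\simeq Y$ be the type of pairs of maps between $X$ and $Y$ together with pointwise identifications of both composites with the identities.

\begin{theorem}
\label{th:intensional}
The schematic statement
$$\chi=\sum_{A:U_1}\Big((A+A\to A+A)\simeq(1_0+1_0\to1_0+1_0)\Big)$$
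is provable in $\I^+$. It is not provable in $\I^-$, even with uniqueness of identity proofs.
\end{theorem}

\begin{proof}
In $\I^+$ take $A=\lift1_0$. The left-hand type is then the lift of the right-hand one, and the identity maps give the equivalence.

We construct a model of $\I^-$ in families of abelian groups. It is an additive relative of von Glehn's polynomial model \cite{vonGlehn}; for the cartesian closedness of such categories of families see \cite{AR}. The feature that matters here is that the sums at different levels are chosen differently.

\emph{Contexts, types and terms.} A context is a set $\Gamma$ with an abelian group $\Gamma_\gamma$ for each $\gamma\in\Gamma$. A substitution $\Gamma'\to\Gamma$ is a function $\sigma$ with homomorphisms $\Gamma'_\gamma\to\Gamma_{\sigma\gamma}$. A type $A$ of level $i$ assigns to each $\gamma$ a set $A(\gamma)$ and groups $(A_a)_{a\in A(\gamma)}$, all in $\mathcal U_i$. A term $t$ assigns to each $\gamma$ an element $t\gamma\in A(\gamma)$ and a homomorphism $\partial t:\Gamma_\gamma\to A_{t\gamma}$. Substitution acts on types by reindexing, and on terms by reindexing and composition. The context $\Gamma.A$ consists of the pairs $(\gamma,a)$, with groups $\Gamma_\gamma\oplus A_a$. We suppress $\gamma$ when describing types.

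\emph{Universes, units and $\Sigma$.} The set of $U_i$ consists of all families of abelian groups in $\mathcal U_i$, and its groups are zero. Its terms are exactly the types of level $i$. The type $1_i$ is a point with the zero group. The type $\Sigma(A,B)$ consists of the pairs $(a,b)$, with groups $A_a\oplus B_b$.

\emph{Products.} An element $f$ of $\Pi(A,B)$ assigns to each $a$ an element $fa\in B(a)$ and a homomorphism $A_a\to B_{fa}$. The group at $f$ is $\prod_aB_{fa}$. A homomorphism $\Gamma_\gamma\oplus A_a\to B_b$ is a pair of homomorphisms. For a term over $\Gamma.A$, the second members of these pairs complete its values to an element $f$. The first members assemble into a homomorphism $\Gamma_\gamma\to\prod_aB_{fa}$. This is a bijection between the terms of $B$ and those of $\Pi(A,B)$, natural in $\Gamma$, so $\beta$ and $\eta$ hold.

\emph{Identity types.} The set of $a=a'$ is a point if the elements $a$ and $a'$ are equal, and is empty otherwise. Its group is zero. Given the reflexivity case $d$ over $\Gamma.A$, the eliminator at $(\gamma,a,a,*)$ has the element $d(\gamma,a)$ and the homomorphism $(g,v,v')\mapsto\partial d(g,v)$. Restriction along the diagonal gives back $d$. Uniqueness of identity proofs holds.

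\emph{Binary sums.} Put $Z_0=0$, and $Z_k=\mathbb Z$ for $k>0$. A sum $A+B$ of level $k$ is the disjoint union of the two sets, with groups $A_a\oplus Z_k$ and $B_b\oplus Z_k$. The injections act on groups by $v\mapsto(v,0)$. The eliminator selects the appropriate case and discards the summand $Z_k$. The computation rules hold.

\emph{The types $0$ and $\NN$.} These are the usual sets with zero groups. The eliminator of $0$ is trivial. For $\NN$, the computation rules define the element and the homomorphism of the eliminator at $(\gamma,n)$ by recursion on $n$.

\emph{W-types.} For the ordinary well-founded trees $t$ on the sets of $A$ and $B$, define groups $H_t$ and sets $C_t$ by recursion:
$$H_{\sup(a,f)}=A_a\oplus\prod_bH_{fb},\qquad C_{\sup(a,f)}=\prod_b\big(C_{fb}\times\mathrm{Hom}(B_b,H_{fb})\big).$$
Let $\W(A,B)$ consist of the pairs $(t,c)$ with $c\in C_t$, with the group $H_t$ at $(t,c)$. It lies in the required universe. By the descriptions of $\Sigma$ and $\Pi$, the evident map
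$$\sup:\sum_{a:A}(Ba\to\W(A,B))\to\W(A,B)$$
is a bijection on elements and an isomorphism on groups. Consider the computation rule
$$\mathrm{rec}(\sup(a,f))=d(a,f,\lambda b.\,\mathrm{rec}(fb)).$$
At a point $(\gamma,a,f)$, the element and the homomorphism of the right-hand side involve only those of $\mathrm{rec}$ at the points $(\gamma,fb)$. So the rule has exactly one solution, by recursion on the underlying tree.

The eliminators of $\NN$ and $\W$ commute with substitution because they are unique. The other operations commute with it by their formulas. This completes the model.

An element of $X\simeq Y$ gives a bijection between the sets of $X$ and $Y$. The set of $1_0+1_0\to1_0+1_0$ has four elements, since all groups involved are zero. Let $A$ have level $1$. If its set is empty, then the set of $A+A\to A+A$ has one element. Otherwise this set is infinite: the identity function can be equipped with multiplication by any integer on the groups $A_a\oplus\mathbb Z$. Hence the set of $\chi$ is empty.
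\end{proof}

\end{document}
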